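\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fr}{{\mathrm{free}}}
\newcommand{\rat}{\operatorname{RatCurves}^n}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sing}{\operatorname{Sing}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title{A direct proof of Araujo's theorem on linear varieties of minimal rational tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Araujo showed that a projective manifold whose minimal rational curves have a
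linear variety of tangent directions is generically a projective space bundle.
We prove this, together with its version for unions of linear spaces, from basic
deformation theory and one degree count. We use neither Kebekus's results on
singular rational curves, nor the birationality of the tangent map, nor the
theorem of Cho, Miyaoka and Shepherd-Barron. The characterization of $\p^n$ by an
ample subsheaf of the tangent bundle is then deduced without these results as well.
\end{abstract}

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$ with a minimal covering
family $H$ of rational curves. This means that the curves of $H$ dominate $X$ and
that those through a general point form a proper family. A covering family of
least degree for some polarization is an example. The directions of the curves at
a general point $x$ sweep out a subvariety $\cC_x\subset\p(T_xX)$. Our purpose is
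to give a simple proof of the main theorem of \cite{araujo}.

\begin{thm}[Araujo]\label{main}
If $\cC_x$ is a linear subspace of dimension $d$ for general $x$, then some dense
open subset $X^0\subset X$ is a $\p^{d+1}$-bundle $\varphi:X^0\to T^0$, and the
curves of $H$ that meet $X^0$ are lines in its fibers.
\end{thm}

The same argument gives Araujo's stronger statement, in which $\cC_x$ may have
several linear components (Theorem~\ref{union}). She applied it to reprove the
following theorem of Andreatta and Wi\'sniewski \cite{AW}, which extends results
of Mori \cite{mori}, Wahl \cite{wahl} and Campana--Peternell \cite{CP}. We give a
short deduction of it too.

\begin{thm}\label{ample}
Let $X$ be a complex projective manifold of dimension $n$, and $E\subset T_X$ an
ample locally free subsheaf of rank $r\geq1$. Then $(X,E)$ is isomorphic to
$(\p^n,\cO(1)^{\oplus r})$ or to $(\p^n,T_{\p^n})$.
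\end{thm}

The proof of Theorem~\ref{main} in \cite{araujo} starts from the fact that the
space of curves through $x$ is the normalization of $\cC_x$. This combines
Kebekus's work on families of singular rational curves \cite{keb1} with the
birationality theorem of Hwang and Mok \cite{HM}. The latter rests in turn on the
characterization of $\p^n$ by Cho, Miyaoka and Shepherd-Barron \cite{CMSB}, in its
version for normal varieties. Araujo then uses a birationality criterion of
Miyaoka to identify the normalization of the locus of curves through $x$, and
shows last that these loci are the fibers of a proper morphism. The case $d=n-1$
of Theorem~\ref{main} is itself the theorem of \cite{CMSB} for manifolds. The
shortest proof of that case known to us is Kebekus's \cite{keb2}, and it also
depends on \cite{keb1}.

Two changes make all these results unnecessary. The first is to produce the fibers
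before identifying them. The spaces $\cC_x$ define a distribution whose normal
bundle has degree zero on the curves of $H$. Hence a free curve through a regular
point of the distribution never meets its singular set, and the curves through a
general point sweep out a \emph{smooth} compact leaf $Y$. The second is to compare
two curves at a point of $Y$ by using the family of curves through \emph{another}
point of one of them. A single degree count then shows both that the tangent map
is everywhere defined and that it is birational, and $Y\cong\p^{d+1}$ follows.

The inequality behind this count is not ours. It comes from \cite{CMSB}, in the
form given in \cite[\S3.1]{keb2}, and builds on a computation of Miyaoka. In
\cite{keb2} it is applied at the base point of the family, after cusps there have
been excluded by \cite{keb1}. Our observation is that, away from the base point,
it excludes the cusps by itself. The distribution and the Stein factorization are
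those of \cite{araujo}; see also the Cauchy subvarieties of \cite{HM}. The
recognition of $\p^{d+1}$ from its blowup is Mori's argument \cite{mori}, and the
arguments with twisted forms and flows are standard in foliation theory.

Section~\ref{sec:curves} sets up the family of curves through a point.
Theorems~\ref{main} and~\ref{union} are proved in Section~\ref{sec:leaves}.
Section~\ref{sec:ample}, which they do not depend on, treats Theorem~\ref{ample}.

\medskip
\noindent{\it Notation.} The ground field is $\C$, and $\p(V)$ is the space of
lines in $V$. A $\p^m$-bundle is a smooth projective morphism with fibers $\p^m$.
Line bundles are often written additively. We fix a point $o\in\p^1$ and a local
coordinate there, to which derivatives at $o$ refer.

\section{Minimal rational curves through a general point}\label{sec:curves}

The family $H$ is an irreducible component of $\rat(X)$. Let $\pi:U\to H$ be the
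universal $\p^1$-bundle and $\eta:U\to X$ the evaluation. We represent a curve of
$H$ by its normalization $f:\p^1\to X$ and put $d=\deg f^*T_X-2$; by
Lemma~\ref{standard} below, this is $\dim\cC_x$. The curve is \emph{free} if
$f^*T_X$ is globally generated. We take the following facts from
\cite[II.1.7, II.2.12--16, II.3.4--5, II.3.11]{kollar}.

\begin{enumerate}
\item[(a)] The free curves form a smooth dense open subset of $H$. The points of
its preimage $U^\fr\subset U$ are the corresponding maps $f$ modulo
$\aut(\p^1,o)$, with $\eta([f])=f(o)$. On $U^\fr$ the morphism $\eta$ is smooth of
relative dimension $d$.
\item[(b)] Every curve of $H$ through a general point is free. So we may fix a
dense open set of points $x\in X$, called \emph{good}, for which $\eta^{-1}(x)$ is
nonempty, projective and contained in $U^\fr$.
\item[(c)] Let $S$ be a connected component of $\eta^{-1}(x)$, with $x$ good. The
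maps $f$ with $[f]\in S$ form a smooth open subset of $\Hom(\p^1,X,o\mapsto x)$,
which is a principal $\aut(\p^1,o)$-bundle over $S$. Its tangent space at $f$ is
$H^0(f^*T_X(-o))$, and the differential of $f\mapsto f(t)$ is $v\mapsto v(t)$.
\end{enumerate}

\begin{notation}\label{family}
For $S$ as in (c), let $p:P=S\times_HU\to S$ be the induced $\p^1$-bundle and
$e:P\to X$ the evaluation. The marked points form a section $\sigma\subset P$ with
$e(\sigma)=x$. Let $L=\cO(-\sigma)|_\sigma$, viewed as a line bundle on $S$, and
put $A=\sigma+p^*L$. Fix a very ample line bundle $M$ on $X$, and let $\mu$ be its
degree on the curves of $H$.
\end{notation}

\begin{lemma}\label{numerical}
We have
\begin{equation}\label{classes}
e^*M=\mu A\qquad\text{and}\qquad T_{P/S}=A+\sigma .
\end{equation}
The line bundle $L$ has positive degree on every curve in $S$, and every curve
contracted by $e$ lies in $\sigma$. In particular, $\dim e(P)=d+1$.
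\end{lemma}

\begin{proof}
A line bundle on $P$ is determined by its degree on the fibers and its restriction
to $\sigma$. Since $A|_\sigma$ and $e^*M|_\sigma$ are trivial and
$T_{P/S}|_\sigma=\cO(\sigma)|_\sigma$, we get \eqref{classes}.

Let $\Gamma\subset S$ be a curve. A rational curve in $X$ accounts for only
finitely many points of $S$, so $e$ maps $p^{-1}(\Gamma)$ onto a surface. Hence
$L\cdot\Gamma=A^2\cdot p^{-1}(\Gamma)>0$. For an irreducible curve
$B\not\subset\sigma$, this gives $A\cdot B=\sigma\cdot B+L\cdot p_*B>0$, whether
or not $B$ is a fiber.
\end{proof}

\begin{defn}
For a free curve $f$, let $T^+_f\subset f^*T_X$ be the sum of the summands of
positive degree. We call $f$ \emph{standard} if
$T_f^+\cong\cO(2)\oplus\cO(1)^{\oplus d}$. This is the open condition
$h^0(f^*T_X(-2))\leq1$. A standard curve is an immersion, because $df$ must map
$T_{\p^1}$ isomorphically onto $\cO(2)$.

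The \emph{tangent map} $\tau:S\dashrightarrow\p(T_xX)$ is $[f]\mapsto[f'(o)]$. It
is induced by $de:L^{-1}=T_{P/S}|_\sigma\to T_xX\otimes\cO_S$, so it is given by
sections of $L$. Write $\cC_S$ for the closure of its image. For general $x$, the
variety $\cC_x$ is the union of the $\cC_S$.
\end{defn}

\begin{lemma}\label{standard}
With the notation above:
\begin{enumerate}
\item For $t\neq o$, the image of $de$ at the point $t$ of the curve $f$ is
$T^+_{f,t}$.
\item A general member of $S$ is standard.
\item $\cC_S$ has dimension $d$, and its projective tangent space at $\tau([f])$
is $\p(T^+_{f,o})$ for general $[f]\in S$. If $\cC_S$ is linear, then
$\cC_S=\p(T^+_{f,o})$ for every standard $[f]\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $v$ runs through $H^0(f^*T_X(-o))$, the values $v(t)$ fill out $T^+_{f,t}$,
which contains the image of $df_t$. So (1) follows from (c). By
Lemma~\ref{numerical}, $de$ has generic rank $d+1$. Thus, for general $f$, the
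ample bundle $T^+_f$ has rank $d+1$ and degree $d+2$, which is (2). Finally, the
map $f\mapsto f'(o)$ dominates the cone over $\cC_S$. Its differential is
$v\mapsto v'(o)$, with image $T^+_{f,o}$. This gives (3).
\end{proof}

\section{The leaves determined by linear $\cC_x$}\label{sec:leaves}

Let
\[
U\xrightarrow{\ \eta'\ }X'\xrightarrow{\ \rho\ }X
\]
be the Stein factorization of $\eta$. That is, $X'$ is the normalization of $X$ in
the algebraic closure of $\C(X)$ in $\C(U)$. The morphism $\rho$ is finite, and
the general fiber of $\eta'$ is irreducible. Through $\eta'$, the curves of $H$
become curves on $X'$.

\begin{thm}[{\cite[Theorem 3.1]{araujo}}]\label{union}
If the irreducible components of $\cC_x$ are linear subspaces of dimension $d$ for
general $x$, then some dense open subset $X^0\subset X'$, \'etale over $X$, is a
$\p^{d+1}$-bundle $\varphi:X^0\to T^0$. The curves of $H$ on $X'$ that meet $X^0$
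are lines in its fibers.
\end{thm}

We prove Theorems~\ref{main} and~\ref{union} together. For Theorem~\ref{main},
read $X'=X$ and $\eta'=\eta$ throughout this section. In both cases $X'$ is normal
and finite over $X$, and Lemma~\ref{standard}(3) gives:
\begin{enumerate}
\item[$(*)$] for general $y\in X'$, the space $T^+_{f,o}$ is the same for all
standard $[f]\in\eta'^{-1}(y)$.
\end{enumerate}
From now on the maps $f$ and $e$ take values in $X'$.

\begin{lemma}\label{distribution}
There are a dense open subset $W$ of $X'$, contained in $\eta'(U)$ and \'etale
over $X$, and a subbundle $D\subset T_W$ of rank $d+1$, with the following
property. Every free curve $f$ of $H$ that meets $W$ lies in $W$, and satisfies
$T^+_f\subset f^*D$ and $\deg f^*D=d+2$.
\end{lemma}

\begin{proof}
Let $u\in U^\fr$. A local analytic section of $\eta$ through $u$ gives a local
section of $\rho$ through $\eta'(u)$. Its image is a neighborhood of $\eta'(u)$,
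since the normal variety $X'$ is locally irreducible. So $\rho$ is \'etale at
$\eta'(u)$. It follows that $\eta'$ is smooth on $U^\fr$, and that
$X^\fr=\eta'(U^\fr)$ is open and \'etale over $X$.

By $(*)$, the spaces $T^+_{f,o}$ define a distribution $D$ of rank $d+1$ on a
dense open subset of $X^\fr$. Put $q=n-d-1$. Saturating the determinant of the
annihilator of $D$ in $\Omega^q$, we obtain a line bundle $N$ on $X^\fr$ and a
section $\omega$ of $\Omega^q\otimes N$ whose zero set $Z$ has codimension at
least $2$. On $W=X^\fr\setminus Z$, the kernel of $\omega$ extends $D$ as a
subbundle, and $N=\det(T_W/D)$.

The preimage of $Z$ in $U^\fr$ has codimension at least $2$, so a general curve
$f$ of $H$ lies in $W$. For such a curve the subbundles $f^*D$ and $T^+_f$ agree
generically, hence everywhere, and so $\deg f^*N=0$. As $H$ is irreducible, $f^*N$
is then trivial for every free curve $f$ of $H$. Thus $f^*\omega$ is a section of
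the dual of the globally generated bundle $\bigwedge^qf^*T_X$. Such a section
vanishes identically or nowhere. Therefore a free curve that meets $W$ lies in
$W$. In that case $f^*(T_W/D)$ is globally generated of degree $0$, hence trivial,
and the last two assertions follow.
\end{proof}

By a \emph{leaf} we mean an irreducible projective variety $Y\subset W$ of
dimension $d+1$ such that $T_zY=D_z$ for general $z\in Y$. We call $y\in W$
\emph{good} if $\rho(y)$ is good. Then $\eta'^{-1}(y)$ is a nonempty union of
components of $\eta^{-1}(\rho(y))$, and Section~\ref{sec:curves} applies to each
of them.

\begin{lemma}\label{leaves}
Every leaf $Y$ is smooth with $T_Y=D|_Y$, and two leaves that meet are equal. A
good point $y$ lies on a leaf $Y_y$, and $e(P)=Y_y$ for every component $S$ of
$\eta'^{-1}(y)$.
\end{lemma}

\begin{proof}
Let $z$ be any point of a leaf $Y$, and let $v_0,\dots,v_d$ be a frame of $D$ near
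$z$. These vector fields are tangent to $Y$ at its general points, so they
preserve its ideal sheaf. Their flows therefore preserve $Y$ and $\Sing Y$. The
points
\[
\exp(t_0v_0)\cdots\exp(t_dv_d)(z),\qquad |t_i|\ll1,
\]
form a germ of a $(d+1)$-dimensional manifold in $Y$. It cannot lie in $\Sing Y$,
so $z$ is a smooth point. The germ does not depend on $Y$, so $Y$ is the only leaf
through $z$.

For $y$ good, $e(P)$ lies in $W$ by Lemma~\ref{distribution} and has dimension
$d+1$ by Lemma~\ref{numerical}. Its tangent space at a general point $f(t)$ is
$T^+_{f,t}\subset D_{f(t)}$, by Lemma~\ref{standard}(1). So it is a leaf.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $y$ be a good point, $Y=Y_y$, and $S$ a component of $\eta'^{-1}(y)$. Then
$\tau:S\to\p(T_yY)$ is an isomorphism, and $\tau^*\cO(1)=L$.
\end{lemma}

\begin{proof}
Let $[c]\in S$ be arbitrary. Choose $t\neq o$ such that $c(t)$ is good. The curve
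$c$, marked at $t$, belongs to a component $S_1$ of $\eta'^{-1}(c(t))$. Let $P_1$,
$\sigma_1$, $A_1$ and $e_1$ be as in Notation~\ref{family} for $S_1$. By
Lemma~\ref{leaves}, $e_1$ maps $P_1$ onto the manifold $Y$, which has the same
dimension. Let $R\subsetneq P_1$ be the closed set where $e_1:P_1\to Y$ is not
\'etale. Let $u\in P_1\setminus\sigma_1$ be the point $o$ of the curve $c$, so
that $e_1(u)=y$.

\medskip
\noindent{\bf Claim.} {\it Let $[\ell]\in S$ be standard, with
$c'(o)\in\C\,\ell'(o)$. If $u\notin R$, or if $\ell(\p^1)\not\subset e_1(R)$, then
$[c]=[\ell]$.}

\medskip
Since $Y$ is smooth, the fiber product of $e_1$ and $\ell$ is locally cut out by
$d+1$ equations in the $(d+2)$-fold $P_1\times\p^1$. So it contains an irreducible
complete curve through $(u,o)$. Normalizing this curve, we get
\[
\beta:B\to P_1,\qquad\gamma:B\to\p^1,\qquad e_1\circ\beta=\ell\circ\gamma,
\]
and a point $b\in B$ with $\beta(b)=u$ and $\gamma(b)=o$. No curve through $u$ is
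contracted by $e_1$, so $\gamma$ has degree $k>0$, and $\beta$ is not constant.
Comparing the degrees of $M$ on the two sides gives $\deg\beta^*A_1=k$. As
$\beta(B)\not\subset\sigma_1$, formula \eqref{classes} yields
\[
\deg\beta^*T_{P_1/S_1}=k+\deg\beta^*\sigma_1\geq k.
\]
On the other hand $\ell^*T_Y=T^+_\ell$, so
$\ell^*T_Y/T_{\p^1}\cong\cO(1)^{\oplus d}$. The differential of $e_1$ induces a map
\[
\psi:\ \beta^*T_{P_1/S_1}\longrightarrow
\gamma^*(\ell^*T_Y/T_{\p^1})\cong\gamma^*\cO(1)^{\oplus d}.
\]
Its components are sections of a line bundle of degree at most $0$. They vanish at
$b$, because $c'(o)\in\C\,\ell'(o)$. Hence $\psi=0$.

Either alternative in the Claim ensures that $\beta(B)\not\subset R$. So at a
general point of $\beta(B)$ the map $de_1$ is injective. It sends both
$T_{P_1/S_1}$ and the tangent line of $\beta(B)$ into the tangent line of $\ell$,
so these two lines coincide. Thus $\beta(B)$ is the fiber of $P_1\to S_1$ through
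$u$, and $c\circ\beta=\ell\circ\gamma$. Then $c$ and $\ell$ normalize the same
curve, say $c=\ell\circ\alpha$ with $\alpha\in\aut(\p^1)$. It follows that
$\gamma=\alpha\circ\beta$, and evaluation at $b$ gives $\alpha(o)=o$. This proves
the Claim.

\medskip
Suppose that $c'(o)=0$. The members of $S$ cover $Y$, and $e_1(R)\neq Y$. So a
general $[\ell]\in S$ is standard and not contained in $e_1(R)$. The Claim gives
$[c]=[\ell]$, which is absurd because $\ell$ is an immersion. Hence $\tau$ is a
morphism with $\tau^*\cO(1)=L$. By Lemma~\ref{numerical} it is finite, and so it
maps $S$ onto $\p(T_yY)\cong\p^d$.

The nonstandard members of $S$ form a set of dimension less than $d$, so a general
fiber of $\tau$ consists of standard curves. If $[c]$ and $[\ell]$ lie in such a
fiber, then $u\notin R$ by Lemma~\ref{standard}(1), and the Claim gives
$[c]=[\ell]$. Thus $\tau$ is finite and birational onto $\p^d$, hence an
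isomorphism.
\end{proof}

\begin{lemma}\label{projective}
The leaf $Y$ through a good point is isomorphic to $\p^{d+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{key}, $(S,L)\cong(\p^d,\cO(1))$. The sequence
\[
0\to\cO_S\to p_*\cO(\sigma)\to L^{-1}\to0
\]
splits because $H^1(\p^d,\cO(1))=0$. So $P$ is the blowup of $\p^{d+1}$ at a
point, with exceptional divisor $\sigma$. Since $e$ contracts $\sigma$, it
descends to a surjective morphism $g:\p^{d+1}\to Y$, whose restrictions to the
lines through that point are the members of $S$. By Lemma~\ref{distribution},
$g^*T_Y$ has degree $d+2$, as does $T_{\p^{d+1}}$. The Jacobian of $g$ is then a
nonzero section of the trivial bundle, so $g$ is \'etale. Finally,
$1=\chi(\cO_{\p^{d+1}})=\deg g\cdot\chi(\cO_Y)$ shows that $\deg g=1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{union}]
The set of pairs $(y,z)$ with $y$ good and $z\in Y_y$ is constructible, being the
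image of an open subset of $U\times_HU$. Over a dense open set of points $y$ it is
closed and flat with reduced fibers. So it defines a morphism $y\mapsto[Y_y]$ to
$\Hilb(X')$. Let $T^0$ be a smooth locally closed subvariety contained and dense
in the image, and let $\cY\to T^0$ be the universal family. This is a
$\p^{d+1}$-bundle by Lemma~\ref{projective}. The morphism $\cY\to W$ is dominant,
and it is injective because distinct leaves are disjoint. By Zariski's main
theorem it is an open immersion. Its image is the required $X^0$, with projection
$\varphi:X^0\to T^0$.

A general curve of $H$ passes through a good point of $X^0$, so it lies in a fiber
of $\varphi$. Thus the equality $\varphi(\eta'(u))=\varphi(\eta'(v))$ holds at a
general point $(u,v)$ of the irreducible variety $U\times_HU$, and hence wherever
both sides are defined. Since the fibers of $\varphi$ are complete, every curve
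$f$ of $H$ that meets $X^0$ lies in a fiber $F$. The normal bundle of $F$ is
trivial and $\rho$ is \'etale on $X^0$, so $\deg f^*T_F=\deg f^*T_X=d+2$.
Therefore $f$ is a line in $F\cong\p^{d+1}$.
\end{proof}

\section{Proof of Theorem~\ref{ample}}\label{sec:ample}

This section uses three further classical results.
\begin{itemize}
\item If a projective manifold is not uniruled, its cotangent bundle is nef on a
general complete intersection curve of sufficiently ample divisors
\cite[Corollary 8.6]{miyaoka}.
\item A vector bundle on $\p^m$ that is trivial on every line is trivial
\cite[Theorem I.3.2.1]{OSS}.
\item If $N$ is a nef and big line bundle on a projective manifold $Z$, then
$H^k(Z,N^{-1})=0$ for $k<\dim Z$ (Kawamata--Viehweg; see
\cite[Theorem 4.3.1]{lazarsfeld}).
\end{itemize}

Let $E\subset T_X$ be as in Theorem~\ref{ample}. We argue by induction on $n$. The
map $\Omega_X\to E^\vee$ is generically surjective, so $X$ is uniruled by the
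first result. Fix a minimal covering family $H$.

\begin{prop}\label{linear}
For general $x$, every component of $\cC_x$ is linear. The degree of $E$ on the
curves of $H$ is $r$ or $r+1$, and in the second case $r=d+1$.
\end{prop}

\begin{proof}
Take a good point $x$ at which $E_x\to T_xX$ is injective, a component $S$ of
$\eta^{-1}(x)$, and a standard $[f]\in S$. The subsheaf $f^*E\subset f^*T_X$ is
ample, so it lies in $T^+_f$, and
\[
\deg f^*E-r=h^0(f^*E(-2))\leq h^0(f^*T_X(-2))=1.
\]
If equality holds, then $f^*E$ contains $T_{\p^1}$ for all such $f$. Hence
$\cC_S\subset\p(E_x)\subset\p(T^+_{f,o})$, and the three coincide by dimension.

Suppose now that the degree is $r$. We may assume $d\geq1$. The bundle
$e^*E(-\sigma)$ is trivial on every fiber of $p$, so its direct image is its
restriction to $\sigma$, namely $E_x\otimes L$. By (c), $T_S$ is the quotient of
$p_*(e^*T_X(-\sigma))$ by $p_*(T_{P/S}(-\sigma))$. We obtain a map
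\[
E_x\otimes L\longrightarrow T_S .
\]
At $[f]$ it sends $v\in E_x$ to the class of a section $s$ with $s(o)=0$ and
$s'(o)=v$. This class is nonzero if $v\notin\C f'(o)$. Since $\tau$ is not
constant, any $v\neq0$ gives an inclusion $L\subset T_S$.

Moreover, $L$ is ample. Indeed, let $Q\subset P$ be the preimage of a member of
$|M|$ that misses $x$. Then $Q$ is disjoint from $\sigma$, so it is finite over
$X$, and finite and surjective over $S$. The bundle $p^*L|_Q=A|_Q$ is ample by
\eqref{classes}, and hence so is $L$.

As $d<n$, induction shows that $(S,L)$ is $(\p^d,\cO(1))$ or $(\p^1,\cO(2))$.
Since $\tau$ is given by sections of $L$, the variety $\cC_S$ is linear or a
smooth conic. Its general tangent spaces $\p(T^+_{f,o})$ all contain $[v]$, which
excludes the conic.
\end{proof}

Let $\varphi:X^0\to T^0$ be given by Theorem~\ref{union}, and put $m=d+1$. We
still write $E$ for its pullback to $X'$. On a fiber $F\cong\p^m$, the ample
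bundle $E|_F$ maps to zero in the trivial normal bundle. So $E|_{X^0}$ maps into
$T_{X^0/T^0}$. After shrinking $T^0$, the map $E|_F\to T_F$ is injective for every
$F$. If $E$ has degree $r+1$ on lines, then $r=m$, and comparing determinants
gives $E|_F=T_F$. Otherwise $E|_F(-1)$ is trivial on every line, so
$E|_F\cong\cO(1)^{\oplus r}$.

It remains to show that $T^0$ is a point. For then $\rho:\p^n\to X$ is \'etale,
hence an isomorphism as in Lemma~\ref{projective}. We use a cohomological argument
familiar from the theory of Pfaff fields (compare \cite{EK}).

\begin{lemma}\label{vanishing}
Let $Z$ be a projective manifold, $h:Z\to X$ a morphism that is generically finite
onto its image, and $\delta:h^*\Omega^k_X\to h^*\det E^\vee$ a map. Let
$\Lambda\subset Z$ be a projective submanifold of dimension $k$ on which $h$ is
finite. Suppose that $\delta|_\Lambda$ is the pullback of forms to $\Lambda$,
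followed by an isomorphism $\Omega^k_\Lambda\cong h^*\det E^\vee|_\Lambda$. Then
$\dim Z=k$.
\end{lemma}

\begin{proof}
The map $H^k(X,\Omega^k_X)\to H^k(\Lambda,\Omega^k_\Lambda)$ is nonzero on
$c_1(M)^k$. It factors through $H^k(Z,h^*\det E^\vee)$, which vanishes if
$k<\dim Z$.
\end{proof}

Let $\theta$ be the section of $\bigwedge^rT_X\otimes\det E^\vee$ induced by
$E\subset T_X$.

\medskip
\noindent{\bf Case 1 ($E|_F=T_F$).}
Let $Z$ be a resolution of $X'$ that is an isomorphism over $X^0$.
Lemma~\ref{vanishing}, with $k=r$, $\delta=h^*\theta$ and $\Lambda=F$, gives
$n=\dim F$. So $T^0$ is a point.

\medskip
\noindent{\bf Case 2 ($E|_F\cong\cO(1)^{\oplus r}$).}
The map $E|_F\to T_F$ is given by $r\leq m$ independent vectors of
$H^0(T_F(-1))=\C^{m+1}$, and $\theta|_F$ vanishes exactly on their span
$\Lambda\cong\p^{r-1}$. As $F$ varies, these spaces form a $\p^{r-1}$-bundle over
$T^0$. Let $Z$ be a resolution of its closure in $X'$ that leaves the bundle
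unchanged, and let $h:Z\to X$ be the induced morphism.

Since $\theta$ vanishes on $h(Z)$, its derivative is a well-defined section of
$h^*(\Omega_X\otimes\bigwedge^rT_X\otimes\det E^\vee)$. Contracting the first two
factors gives a section $\delta$ of $h^*(\bigwedge^{r-1}T_X\otimes\det E^\vee)$.
On $X^0$ the section $\theta$ takes values in $\bigwedge^rT_{X^0/T^0}$, so only
derivatives along $F$ contribute to $\delta|_\Lambda$. In suitable affine
coordinates on $F$ and a suitable frame of $\det E|_F$, we have
$\Lambda=\{z_r=\dots=z_m=0\}$ and
\begin{align*}
\theta|_F&=(z_r\partial_r+\dots+z_m\partial_m)\wedge\partial_1\wedge\dots\wedge\partial_{r-1},\\
\delta|_\Lambda&=(m-r+1)\,\partial_1\wedge\dots\wedge\partial_{r-1}.
\end{align*}
Thus $\delta|_\Lambda$ is a nonzero section of
$\bigwedge^{r-1}T_\Lambda\otimes\det E^\vee|_\Lambda\cong\cO_\Lambda$, so it
vanishes nowhere. Lemma~\ref{vanishing} applies with $k=r-1$. As
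$\dim Z=r-1+\dim T^0$, the base $T^0$ is again a point. This proves
Theorem~\ref{ample}. \qed

\end{document}
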